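\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\J{{\mathcal J}}
\def\hh{{\mathfrak h}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{2-torsion points on irreducible theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an irreducible theta divisor on a complex abelian variety of dimension $g\ge 2$ misses at least $(3.08)^g$ of the 2-torsion points. This is exponentially more than $3^g$, which Pareschi and Salvati Manni proved to be the minimum over all theta divisors. We also find the second largest number of 2-torsion points on a theta divisor, and all the cases where it occurs.
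\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex principally polarized abelian variety of dimension $g$, and let $\Theta\subset A$ be a theta divisor, not necessarily symmetric. We study the number
$$\Theta(2):=\#(A[2]\cap\Theta).$$
When $\Theta$ is symmetric, $4^g-\Theta(2)$ counts the theta constants of $A$ which do not vanish.

The first bounds are due to Marcucci and Pirola (\cite{MaP}) and to Auffarth, Pirola and Salvati Manni (\cite{APS}). Pareschi and Salvati Manni (\cite{PS}) then proved that $\Theta(2)\le 4^g-3^g$, with equality exactly for symmetric theta divisors on products of elliptic curves. Pareschi (\cite{Pa}) extended this to torsion points of any order. Both \cite{PS} and \cite{Pa} ask for a bound when $\Theta$ is irreducible. As far as we know, outside of small dimension the best one available was $\Theta(2)\le 4^g-3^g-1$. Here we show that the base $3$ itself can be increased.

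\begin{theorem}\label{main} Let $\lambda=864^{1/6}=3.086\dots$.
\begin{itemize}
\item[(a)] If $g\ge 2$ and $\Theta$ is irreducible, then
$$\Theta(2)\le 4^g-0.994\,\lambda^g.$$
\item[(b)] In general, if exactly $e$ of the indecomposable principally polarized factors of $A$ are elliptic curves, then
$$\Theta(2)\le 4^g-3^e\,(3.08)^{g-e}.$$
\end{itemize}
\end{theorem}

Thus the characterization of products of elliptic curves in \cite{PS} is stable: if $\Theta$ misses at most $C\cdot 3^g$ points of $A[2]$, then $A$ has at least $g-38\ln C$ elliptic factors. For the first value below the maximum we obtain a sharp result.

\begin{theorem}\label{second} Let $g\ge 2$. Unless $A$ is a polarized product of elliptic curves and $\Theta$ is symmetric,
$$\Theta(2)\le 4^g-10\cdot 3^{g-2}.$$
Equality occurs precisely when $\Theta$ is symmetric and $A$ is the polarized product of $g-2$ elliptic curves and the jacobian of a smooth curve of genus $2$.
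\end{theorem}

Products of jacobians of genus $2$ show that the number $3.08$ in Theorem \ref{main}(b) cannot be replaced by anything larger than $\sqrt{10}=3.162\dots$. We do not reach $\sqrt{10}$ in general. For large $g$ we go beyond it in the following two cases.

\begin{theorem}\label{variants} Let $g\ge 2$.
\begin{itemize}
\item[(a)] If $\Theta$ contains no translate of a non-zero abelian subvariety, for instance if $A$ is simple, then
$$\Theta(2)\le 4^g-12^{g/2}\,2^{-\frac13\sqrt[g]{g!}}.$$
\item[(b)] If $\Theta$, or a symmetric translate of $\Theta$, has multiplicity at most $\mu$ at every point of $A[2]$, then
$$\Theta(2)\le 4^g-2^{-\mu}\,12^{g/2}.$$
\end{itemize}
\end{theorem}

As in \cite{PS}, we start from products of three theta functions of the second order. We filter them by their order of vanishing at a point where the three factors are in special position. The leading terms turn out to have a unitary symmetry, which gives a lower bound for $4^g-\Theta(2)$ in terms of the orders (Proposition \ref{key}). The last step of that argument is the trace computation behind the uncertainty principle of Donoho and Stark (\cite{DS}). We then bound the mean order by means of multiplier ideals, following Ein and Lazarsfeld (\cite{EL}). The idea of using $|2\Theta|$ to halve their bound comes from Musta\c t\u a and Popa (\cite{MuP}), who treated isolated singularities of theta divisors. We reduce to the isolated case by combining a recent theorem of Huang--Jiang and Meng--Popa with a description of the locus where the triple multiplication map is not surjective (Proposition \ref{linear}).

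\section{Preliminaries}

Write $A=\CC^g/\Lambda$, with $\Lambda=\ZZ^g+\tau\ZZ^g$. For $m=(\varepsilon,\delta)\in\{0,1\}^{2g}$ and $\sigma\in(\ZZ/2)^g$ we set
$$\theta_m(z)=\sum_{n\in\ZZ^g+\varepsilon/2}e^{\pi i\, n\cdot\tau n+2\pi i\, n\cdot(z+\delta/2)},\qquad
K_\sigma(z)=\sum_{n\in\ZZ^g+\sigma/2}e^{2\pi i\, n\cdot\tau n+4\pi i\, n\cdot z}.$$
Let $\Theta_0$ be the divisor of $\theta_0$ and let $L=\OO_A(\Theta_0)$. We write $t_a$ for the translation by $a$, and $\equiv$ for numerical equivalence.

The following facts are standard (see \cite{BL}). Each $\theta_m$ is even or odd, and their divisors are the $4^g$ translates of $\Theta_0$ by $A[2]$. The functions $\theta_m(2z)$ form a basis of $H^0(A,L^4)$. The $K_\sigma$ are even and form a basis of $H^0(A,L^2)$. Let $V$ be a hermitian space with orthonormal basis $(f_\sigma)$, and put $K(z)=\sum_\sigma K_\sigma(z)f_\sigma$. Then
\begin{equation}\label{period}
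K(z+n'+\tau n)=e^{-2\pi i\,n\cdot\tau n-4\pi i\,n\cdot z}K(z)\qquad (n,n'\in\ZZ^g).
\end{equation}
Moreover, for $\eta\in\frac12\Lambda$ one has $K(z+\eta)=e^{\ell(z)}\,GK(z)$, where the linear form $\ell$ and $G\in GL(V)$ depend on $\eta$.

The vectors
$$e_m=2^{-g/2}\sum_\sigma(-1)^{\sigma\cdot\delta}f_\sigma\otimes f_{\sigma+\varepsilon}$$
form an orthonormal basis of $V\otimes V$. In this basis the classical addition formula reads
\begin{equation}\label{addition}
K(z)\otimes K(w)=2^{-g/2}\sum_m\theta_m(z-w)\,\theta_m(z+w)\,e_m .
\end{equation}
(To check it, multiply the two series on the right, with indices $n,n'$, and use $(n\pm n')/2$ as new indices.)

We will need the following case of Koizumi's theorem (\cite{Ko}, see also \cite[\S2]{PS}).

\begin{theorem}\label{koizumi}\emph{(Koizumi)} For all $a,b\in A$ the multiplication map
$$H^0(A,t_a^*L^4)\otimes H^0(A,t_b^*L^2)\rightarrow H^0(A,t_a^*L^4\otimes t_b^*L^2)$$
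is surjective.
\end{theorem}

In the proof of Theorem \ref{main} irreducibility is used through the next result. It was conjectured by Pareschi and Popa, and proved independently in the preprints \cite[Theorem 1.3]{HJ} and \cite[Theorem A]{MeP}. We state it as in \cite{HJ}. It is not needed for Theorem \ref{variants}.

\begin{theorem}\label{gv}\emph{(Huang--Jiang, Meng--Popa)} Assume that $\Theta$ is irreducible. Let $0\ne J\subsetneq\OO_A$ be a coherent ideal sheaf such that $H^i(A,J\otimes L^2\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\mathrm{Pic}^0A$. Then the subscheme $X$ defined by $J$ is reduced and irreducible, and its cohomology class is $[\Theta]^{g-d}/(g-d)!$, where $d=\dim X$.
\end{theorem}

If $d>0$, such an $X$ is not contained in a translate of an abelian subvariety $A'\ne A$. Indeed, if $h$ is the pullback of an ample class on $A/A'$, then $h\cdot\Theta^{d-1}\cdot X$ is a positive multiple of $h\cdot\Theta^{g-1}>0$.

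Finally we recall three properties of multiplier ideals (\cite[Chapter 9]{La}). Let $\mathfrak b$ be the base ideal of a non-empty linear system of divisors numerically equivalent to $q\Theta$, with $q>0$. Let $c>0$ be rational and let $J=\J(\mathfrak b^{c/q})$.
\begin{itemize}
\item[(M1)] The zero set of $J$ is contained in that of $\mathfrak b$.
\item[(M2)] If $c<2$, then $H^i(A,J\otimes L^2\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\mathrm{Pic}^0A$ (Nadel vanishing).
\item[(M3)] If $\frac cq\,\mathrm{ord}_p\,\mathfrak b\ge g+j-1$ for a point $p$ and an integer $j\ge1$, then $J\subset\mathfrak m_p^j$.
\end{itemize}

\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{ } We fix $x\in\CC^g$ such that $\Theta=\Theta_0-x$, and we put
$$N=4^g-\Theta(2)=\#\{m\mid\theta_m(x)\ne0\}.$$
The divisor $\Theta$ is symmetric if and only if $2x\in\Lambda$. In that case we may and do take $x=0$. We make no assumption on $\Theta$ until \S\ref{meanorder}.

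Let $H=\{(y_1,y_2,y_3)\in(\CC^g)^3\mid y_1+y_2+y_3=0\}$. For $y\in H$ consider
$$\Psi(z,y)=K(z+y_1)\otimes K(z+y_2)\otimes K(z+y_3)\in V^{\otimes3}.$$
By (\ref{period}) the coordinates of $\Psi$, as functions of $z$, belong to the space $H^0(A,L^6)$ of theta functions of order six, whatever $y$ is. Let $S=H^0(A,L^6)^\vee$, of dimension $6^g$. Applying $s\in S$ to these coordinates we get a holomorphic map
$$\varphi_s:H\rightarrow V^{\otimes 3},\qquad \varphi_s(y)=s\bigl(\Psi(\,\cdot\,,y)\bigr).$$
In the same way we define holomorphic maps $\psi_{s,m}:\CC^g\rightarrow V$ by
$$\psi_{s,m}(b)=2^{-g/2}\,s\bigl(z\mapsto\theta_m(2z-b)K(z+b)\bigr).$$
The products $\theta_m(2z-b)K_\sigma(z+b)$ span $H^0(A,L^6)$ by Theorem \ref{koizumi}. Hence
\begin{equation}\label{nonzero}
\text{for all $s\ne0$ and $b\in\CC^g$ there is an $m$ with $\psi_{s,m}(b)\ne0$.}
\end{equation}
For $\{i,j,l\}=\{1,2,3\}$ and $f\in V$, let $e_m^{ij}\otimes f$ be the tensor having $e_m$ in the positions $i,j$ and $f$ in the position $l$. By (\ref{addition}), for every such choice of indices,
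\begin{equation}\label{three}
\varphi_s(y)=\sum_m\theta_m(y_i-y_j)\;e_m^{ij}\otimes\psi_{s,m}(y_l).
\end{equation}
Note that $(y_i-y_j,\,y_l)$ are linear coordinates on $H$, and that $V^{\otimes 3}$ is the orthogonal direct sum of the subspaces $e_m^{ij}\otimes V$. In particular $\varphi_s$ is not identically zero if $s\ne0$.

\subsection{ } For $y^0\in H$, let $F^k(y^0)\subset S$ consist of those $s$ such that $\varphi_s$ vanishes to order at least $k$ at $y^0$. This is a finite decreasing filtration of $S$. We define
$$\gamma(b)=\Bigl(\frac x3+b,\ -\frac{2x}3+b,\ \frac x3-2b\Bigr)\in H\qquad(b\in\CC^g),$$
so that along $\gamma$
$$y_1-y_2=x,\qquad y_3-y_2=x-3b,\qquad y_1-y_3=3b.$$
We put $y^*=\gamma(0)$, $F^k=F^k(y^*)$ and
$$u_k=\dim F^k/F^{k+1},\qquad \kappa=6^{-g}\sum_k k\,u_k .$$
Since $\sum u_k=6^g$, the number $\kappa$ is the mean order of vanishing at $y^*$.

\begin{lemma}\label{symmetries}
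\emph{(a)} If $b\in\frac16\Lambda$ or $b\in\frac x3+\frac16\Lambda$, then $\dim F^k(\gamma(b))=\dim F^k$ for all $k$.

\noindent\emph{(b)} If $x=0$, then $\sum_k(-1)^ku_k=2^g$.
\end{lemma}

\begin{proof} (a) Take all the derivatives of $\Psi$ with respect to $y$, of order less than $k$, at $y^0$. Their coordinates span a space of functions of $z$ whose dimension is the codimension of $F^k(y^0)$. This dimension is unchanged if we permute the entries of $y^0$. It is unchanged if we replace $y^0$ by $-y^0$, because $\Psi(z,-y)=\Psi(-z,y)$. It is also unchanged if we add $(b,b,-2b)$ to $y^0$, with $b\in\frac16\Lambda$. Indeed $-3b\in\frac12\Lambda$, so that
$$\Psi\bigl(z,y+(b,b,-2b)\bigr)=e^{\ell(z+b)}\,e^{\ell(y_3)}\,(1\otimes1\otimes G)\,\Psi(z+b,y)$$
with $\ell$ linear and $G$ invertible. It remains to observe that $\gamma(x/3)$ is a permutation of $-y^*$.

(b) Let $\iota$ be the involution of $S$ induced by $z\mapsto-z$. It acts on the standard basis, indexed by $(\ZZ/6)^g$, by changing the sign of the index. Hence its trace is $2^g$. On the other hand $y^*=0$ and $\varphi_{\iota s}(y)=\varphi_s(-y)$. So $\iota$ preserves the filtration and acts as $(-1)^k$ on $F^k/F^{k+1}$.
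\end{proof}

\subsection{ } The main point is the following inequality.

\begin{proposition}\label{key} For every theta divisor,
$$N^2\ \ge\ 2^g\sum_ku_k\,4^{-k}\ \ge\ 12^g\,4^{-\kappa}.$$
\end{proposition}

\begin{proof} The second inequality holds by convexity. We prove the first one in four steps.

\smallskip\noindent\emph{Step 1. Leading terms.} Let $\mu_m^{ij}$ be the order of $\theta_m$ at $y_i^*-y_j^*$, and let $T_m^{ij}\ne0$ be the term of degree $\mu_m^{ij}$ of its Taylor series there. Let $D_{ij}$ be the hermitian operator on $V^{\otimes3}$ which multiplies $e_m^{ij}\otimes V$ by $\mu_m^{ij}$, and let $\Pi_{ij}$ be the orthogonal projection onto $\ker D_{ij}$.

For $s\in F^k$ let $Q_s$ be the term of degree $k$ of the Taylor series of $\varphi_s$ at $y^*$. Each summand of (\ref{three}) vanishes to order at least $k$ at $y^*$, and it is a product of functions of separate variables. Therefore
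\begin{equation}\label{leading}
Q_s(y)=\sum_mT_m^{ij}(y_i-y_j)\;e_m^{ij}\otimes\chi_m^{ij}(y_l)\qquad(y\in H),
\end{equation}
where $\chi^{ij}_m$ is a $V$-valued homogeneous polynomial of degree $k-\mu_m^{ij}$, equal to zero if $\mu_m^{ij}>k$.

Fix $v\in\CC^g$ such that $T_m^{12}(v)\ne0$ for all $m$. Let $\hh=\{t\in\CC^3\mid t_1+t_2+t_3=0\}$, with the standard hermitian norm, and put
$$P_s(t)=Q_s(t_1v,t_2v,t_3v)\qquad(t\in\hh).$$
Let $p_{12},p_{23},p_{13}$ be the orthogonal projections of $\hh$ onto the lines spanned by $(1,-1,0)$, $(0,1,-1)$, $(1,0,-1)$. For $\zeta\in\CC$ the map $\mathrm{id}+(\zeta-1)p_{ij}$ multiplies $t_i-t_j$ by $\zeta$ and fixes $t_l$. Hence (\ref{leading}) gives
\begin{equation}\label{equivariance}
P_s\bigl(t+(\zeta-1)p_{ij}t\bigr)=\zeta^{D_{ij}}P_s(t),
\end{equation}
where $0^{D_{ij}}=\Pi_{ij}$.

\smallskip\noindent\emph{Step 2. Two consequences of (\ref{equivariance}).} We have $p_{12}+p_{23}+p_{13}=\frac32\,\mathrm{id}$. Differentiating at $\zeta=1$, adding up and using Euler's formula, we find
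\begin{equation}\label{eigen}
(D_{12}+D_{23}+D_{13})\,P_s(t)=\frac{3k}2\,P_s(t).
\end{equation}

Next, $\zeta^{D_{ij}}$ is unitary when $|\zeta|=1$. So the function $\|P_s(t)\|^2/\|t\|^{2k}$ on the sphere $\PP(\hh)$ is invariant under all rotations about the axis through $[1,-1,0]$, and under all rotations about the axis through $[0,1,-1]$. These two vectors are neither proportional nor orthogonal. Thus the axes are distinct, the rotations generate $SO(3)$, and the function is constant:
\begin{equation}\label{norm}
\|P_s(t)\|^2=c_s\,\|t\|^{2k}\qquad\text{for some $c_s\ge0$.}
\end{equation}

\smallskip\noindent\emph{Step 3. If $c_s=0$ then $s\in F^{k+1}$.} In this case $P_s=0$. Take $t$ with $t_3=1$ and $t_1\ne t_2$. By (\ref{leading}) and the choice of $v$ we get $\chi^{12}_m(v)=0$ for all $m$. Hence $Q_s(y)=0$ whenever $y_3=v$. Now we apply (\ref{leading}), with the pair of indices $2,3$, to $y=(b,-b-v,v)$. We obtain
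$$T_m^{23}(-b-2v)\,\chi_m^{23}(b)=0\qquad\text{for all $m$ and all $b\in\CC^g$.}$$
So all the $\chi_m^{23}$ vanish, and $Q_s=0$.

\smallskip\noindent\emph{Step 4. A trace.} Let $t^0=(1,1,-2)$ and $E_k=\{P_s(t^0)\mid s\in F^k\}$. By (\ref{norm}) and Step 3, $\dim E_k=u_k$. By (\ref{eigen}) the $E_k$ lie in different eigenspaces of a hermitian operator, so they are mutually orthogonal. Since $p_{12}t^0=0$, formula (\ref{equivariance}) with $\zeta=0$ shows that they lie in the image of $\Pi_{12}$. The vector $t^0-p_{23}t^0=(1,-\frac12,-\frac12)$ is half as long as $t^0$. Hence (\ref{equivariance}) and (\ref{norm}) give
$$\|\Pi_{23}\,\xi\|^2=4^{-k}\|\xi\|^2\qquad\text{for all }\xi\in E_k.$$
The trace of $\Pi_{12}\Pi_{23}$ is the sum of $\|\Pi_{23}\xi\|^2$ over any orthonormal basis of the image of $\Pi_{12}$. Therefore
\begin{equation}\label{trace}
\tr(\Pi_{12}\Pi_{23})\ge\sum_ku_k4^{-k}.
\end{equation}

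On the other hand this trace can be computed. Let $\pi_m$ be the orthogonal projection of $V\otimes V$ onto $\CC e_m$. By the definition of $e_m$, both partial traces of $\pi_m$ equal $2^{-g}\,\mathrm{id}_V$. Thus
$$\tr\bigl((\pi_m\otimes1)(1\otimes\pi_{m'})\bigr)=\tr(4^{-g}\,\mathrm{id}_V)=2^{-g}\qquad\text{for all }m,m'.$$
Since $y_1^*-y_2^*=x$ and $y_2^*-y_3^*=-x$, we have $\Pi_{12}=\sum\pi_m\otimes1$ and $\Pi_{23}=\sum1\otimes\pi_m$, both sums running over the $N$ indices with $\theta_m(x)\ne0$. So the left hand side of (\ref{trace}) equals $2^{-g}N^2$.
\end{proof}

\subsection{ } In order to bound $\kappa$ we interpret it as a multiplicity. By (\ref{period}), replacing $b$ by $b+n'+\tau n$ multiplies $\Psi(z,\gamma(b))$ by
$$e^{-12\pi i\,n\cdot\tau n-24\pi i\,n\cdot b+4\pi i\,n\cdot x},$$
which does not depend on $z$. So the matrix of the linear map
\begin{equation}\label{matrix}
S\rightarrow V^{\otimes3},\qquad s\mapsto\varphi_s(\gamma(b))
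\end{equation}
has as entries sections of one line bundle on $A$, numerically equivalent to $L^{12}$. The map (\ref{matrix}) is dual to a multiplication map of three spaces of second order theta functions. By (\ref{nonzero}) and (\ref{three}) it is injective when $\theta_m(3b)\ne0$ for all $m$. Hence its minors of size $6^g$ span a non-empty linear system $\mathfrak d$ on $A$, whose members satisfy
\begin{equation}\label{class}
D\equiv12\cdot6^g\,\Theta .
\end{equation}
The base locus $B$ of $\mathfrak d$ is the set where (\ref{matrix}) fails to be injective. Computing the minors in a basis of $S$ adapted to the filtration $F^\bullet(\gamma(b))$, and using Lemma \ref{symmetries}(a), we get
\begin{equation}\label{mult}
\mathrm{mult}_bD\ge6^g\kappa\qquad\text{for all $D\in\mathfrak d$ and all $b\in A[6]\cup\bigl(\tfrac x3+A[6]\bigr)$.}
\end{equation}

\subsection{ } The positive dimensional part of $B$ is very special.

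\begin{proposition}\label{linear} Let $Y\subset B$ be an irreducible subvariety. Then there is an abelian subvariety $A'\subset A$ such that $Y$ lies in a translate of $A'$, and a translate of $A'$ lies in $\Theta$. In particular $A'\ne A$.
\end{proposition}

\begin{proof} Choose $b^0\in\CC^g$ over a general point of $Y$, so that each of the divisors $\{\theta_m(3b)=0\}$ passing through this point contains $Y$. Put $y^0=\gamma(b^0)$ and choose $s\ne0$ with $\varphi_s(y^0)=0$. For $\{l,l'\}=\{2,3\}$ we define
\begin{align*}
I_l&=\{m\mid\psi_{s,m}(y^0_l)\ne0\},\\
Z_l&=\{z\in\CC^g\mid\theta_m(y_1^0-y^0_{l'}+z)=0\ \text{ for all }m\in I_l\}.
\end{align*}
The sets $I_l$ are not empty, by (\ref{nonzero}). Let $U\subset\CC^g$ be a ball centered at $0$ such that $\psi_{s,m}(y_l^0-z)\ne0$ for $z\in U$, $m\in I_l$ and $l=2,3$.

We claim that if $z\in Z_l\cap U$ then $z/2\in Z_{l'}$. Let $y\in H$ be given by
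$$y_1=y_1^0+z/2,\qquad y_{l'}=y^0_{l'}-z/2,\qquad y_l=y_l^0.$$
Formula (\ref{three}) for the pair $1,l'$ shows that $\varphi_s(y)=0$. Then (\ref{three}) for the pair $1,l$ yields
$$\theta_m(y_1^0-y_l^0+z/2)\,\psi_{s,m}(y^0_{l'}-z/2)=0\qquad\text{for all }m.$$
For $m\in I_{l'}$ the second factor is not zero, and the claim follows.

Now let $z\in Z_2\cap U$. By the claim $4^{-j}z\in Z_2$ for all $j\ge0$. Since $Z_2$ is defined by entire functions, it contains the whole line $\CC z$. The Zariski closure of the image of this line in $A$ is an abelian subvariety $A_z$. For $m\in I_2$ the divisor of $\theta_m$ contains $3b^0+A_z$, so $\Theta$ contains a translate of $A_z$.

Finally, since $\varphi_s(y^0)=0$, we have $\theta_m(3b^0)=0$ for all $m\in I_2$. By the choice of $b^0$ it follows that $z=3(b-b^0)$ belongs to $Z_2\cap U$ for every $b$ close to $b^0$ and lying over $Y$. The image of $b-b^0$ then lies in $A_z$. Thus a non-empty analytic open subset of $Y-b^0$ is covered by the $A_z$. As $A$ has only countably many abelian subvarieties, one of the $A_z$ contains $Y-b^0$.
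\end{proof}

\subsection{ }\label{meanorder} We can now bound the mean order.

\begin{proposition}\label{mean} If $\Theta$ is irreducible then $\kappa\le(g+1)/6$. If moreover $\Theta$ is not symmetric then $\kappa\le g/6$.
\end{proposition}

\begin{proof} Let $6_A$ be the multiplication by $6$. For $D\in\mathfrak d$ let $\overline D=(6_A)_*D$, so that $6_A^*\overline D=\sum_{\eta\in A[6]}t_\eta^*D$. The divisors $\overline D$ are linearly equivalent to each other. By (\ref{class}) and (\ref{mult}), setting $q=6^{3g}/3$,
$$\overline D\equiv q\,\Theta,\qquad\mathrm{mult}_0\,\overline D\ge3q\kappa,\qquad\mathrm{mult}_{2x}\,\overline D\ge3q\kappa .$$
Let $\mathfrak b$ be the base ideal of the linear system which they span. Its zero set is $6_A(B)$, because a general $D$ avoids any given finite set disjoint from $B$.

Let $0<c<2$ be rational, and let $X$ be the subscheme defined by $J=\J(\mathfrak b^{c/q})$. By (M2) and Theorem \ref{gv}, $X$ is either empty, or reduced and irreducible. In the second case, (M1) and Proposition \ref{linear} show that $X$ lies in a translate of a proper abelian subvariety. By the observation following Theorem \ref{gv}, this forces $\dim X=0$. Thus $X$ is empty or a single reduced point.

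If $\kappa>(g+1)/6$ we can choose $c$ with $3c\kappa\ge g+1$. Then $J\subset\mathfrak m_0^2$ by (M3), a contradiction. If $\kappa>g/6$ we can choose $c$ with $3c\kappa\ge g$. Then $X$ contains $0$ and $2x$. So these points of $A$ coincide, and $\Theta$ is symmetric.
\end{proof}

\subsection{ } We prove Theorem \ref{main}(a). Let $\Theta$ be irreducible and $g\ge2$.

Assume first that $\Theta$ is not symmetric. Propositions \ref{key} and \ref{mean} give
$$N^2\ge12^g\,4^{-g/6}=\lambda^{2g}.$$
Since $4^{-k}\ge1-\frac34k$ for all integers $k\ge0$, they also give $N^2\ge12^g(1-g/8)$. Hence $N\ge11$ if $g=2$, as was already shown in \cite{PS}, and $N\ge33$ if $g=3$.

Assume now that $\Theta$ is symmetric. For $g=2,3$ the variety $A$ is the jacobian of a smooth curve, which has no vanishing thetanull in genus $2$ and at most one in genus $3$. So $N=10>\lambda^2$, respectively $N\ge35>\lambda^3$. For $g\ge4$ we use the parity of the orders. Every integer $i$ satisfies
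$$64\cdot4^{-i}\ge55-30\,i+9\,(-1)^i .$$
Indeed this is an equality for $i=0,1,2$, the right hand side is negative for $i\ge3$, and it is at most $64+30|i|$ for $i<0$. Write $g=6j+r$ with $2\le r\le7$, put $i=k-j$, and average with the weights $6^{-g}u_k$. By Proposition \ref{mean} and Lemma \ref{symmetries}(b),
$$64\cdot4^j\cdot6^{-g}\sum_ku_k4^{-k}\ \ge\ 55-30(\kappa-j)-9\cdot3^{-g}\ \ge\ 50-5r-\frac19 .$$
Therefore, by Proposition \ref{key},
$$N^2\ge\frac{2^{r/3}\,(50-5r-\frac19)}{64}\;\lambda^{2g}.$$
The coefficient is greater than $0.989$ for $r=2$, and greater than $1$ for $3\le r\le7$. As $0.994^2<0.989$, Theorem \ref{main}(a) is proved.

\subsection{ } Since $0.994\,\lambda^4>90>(3.08)^4$, the previous step shows that an irreducible theta divisor with $g\ge2$ satisfies
\begin{equation}\label{irreducible}
N>(3.08)^g\qquad\text{and}\qquad N\ge\frac{10}9\,3^g,
\end{equation}
with equality in the second formula if and only if $g=2$ and $\Theta$ is symmetric. On an elliptic curve $N=3$ if $\Theta$ is symmetric, and $N=4$ otherwise.

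In general, by the decomposition theorem (\cite[Theorem 4.3.1]{BL}), $(A,\Theta)$ is a product of pairs $(A_i,\Theta_i)$ with $\Theta_i$ irreducible, and $\Theta$ is symmetric if and only if all the $\Theta_i$ are. A point lies outside $\Theta$ exactly when each of its components lies outside the corresponding $\Theta_i$. Hence $N$ is the product of the numbers $N_i$ attached to the factors. The first inequality in (\ref{irreducible}) now gives Theorem \ref{main}(b).

Moreover $N_i/3^{\dim A_i}$ equals $1$ for a symmetric divisor on an elliptic curve, equals $10/9$ for a symmetric divisor on a jacobian of genus $2$, and exceeds $10/9$ in all other cases. This gives Theorem \ref{second}.\qed

\section{Variants, questions and remarks}

\subsection{ } We prove Theorem \ref{variants}(a). Under its hypothesis, Proposition \ref{linear} says that $B$ is finite. Hence $g$ general members of $\mathfrak d$ meet in a finite set. Comparing their intersection number with the contribution of the points of $A[6]$, we get from (\ref{class}) and (\ref{mult})
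$$6^{2g}\,(6^g\kappa)^g\le(12\cdot6^g)^g\,g!\,.$$
So $\kappa\le\frac13\sqrt[g]{g!}$, and Proposition \ref{key} concludes the proof.\qed

\smallskip
The $g$-th root of the resulting lower bound for $N$ tends to $3.181\dots$, and the bound exceeds $10^{g/2}$ for $g\ge40$.

\subsection{ } We prove Theorem \ref{variants}(b), with the notation of the proof of Proposition \ref{key}. Let $s\in F^k\setminus F^{k+1}$. By (\ref{norm}) and Step 3 the vectors $P_s(1,-1,0)$ and $P_s(1,0,-1)$ are not zero. By (\ref{equivariance}) they are eigenvectors with eigenvalue $k$ of $D_{12}$ and of $D_{13}$, respectively. The eigenvalues of $D_{12}$ are the multiplicities of $\Theta$ at the points of $A[2]$, and those of $D_{13}$ are the multiplicities of $\Theta_0$ at the same points. Hence $u_k=0$ for $k>\mu$. So $\kappa\le\mu$, and Proposition \ref{key} applies.\qed

\smallskip
In particular a smooth theta divisor misses at least $\frac12\,12^{g/2}$ points of $A[2]$, however it is translated.

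\subsection{ } The first inequality of Proposition \ref{key} cannot be improved in general. For a symmetric theta divisor on an elliptic curve $u_0=4$ and $u_1=2$, and both sides equal $9$. The polynomial $\sum u_kT^k$ is multiplicative in products, so equality holds in all the extremal cases of \cite{PS}.

\subsection{ } It is natural to ask whether, in the notation of Theorem \ref{main}(b), one always has
$$\Theta(2)\le4^g-3^e\,10^{(g-e)/2}.$$
This would be sharp whenever $g-e$ is even. By the results above it holds if each indecomposable factor of $A$ either has dimension at most $3$, or is simple of dimension at least $40$. We leave the general case open. It would follow from Proposition \ref{key} if one could show that $\kappa\le g\log_4(6/5)=(0.131\dots)g$ for irreducible theta divisors with $g\ge4$. We also do not determine the exact maximum of $\Theta(2)$ over irreducible theta divisors.

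\subsection{ } The theorem of \cite{PS} holds in every characteristic other than $2$. Our proof uses hermitian metrics and Nadel vanishing, and we do not know whether Theorems \ref{main} and \ref{second} hold in the same generality.

\end{document}
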